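# The large surface tension limit for a liquid drop: ill-prepared data and the full Euler lifespan

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free boundary incompressible Euler equations in dimensions two and three as the surface tension $k$ tends to infinity. The initial normal velocity may be of order one, and the initial shape may differ from a ball by $O(k^{-1/2})$. We prove existence, and convergence of the particle trajectories to those of the Euler flow in the ball, on every compact subinterval of the lifespan of that flow. The velocity is the Euler velocity plus fast capillary waves. We derive the averaged equation for these waves and show that it does not blow up. In the plane we solve it explicitly.

## 1. Introduction

Let $d\in\{2,3\}$ and $n=d-1$. A drop $\Omega_t\subset\mathbb R^d$ has boundary $\Gamma_t$, outer normal $N$ and mean curvature $\kappa$ (the sum of the principal curvatures). It evolves by

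$$
D_tu+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\Omega_t,\qquad p=k\kappa\ \text{ on }\Gamma_t, \tag{1.1}
$$

where $D_t=\partial_t+u\cdot\nabla$ and $\Gamma_t$ moves with $u$. Let $\eta=\eta_k$ be the flow of $u$.

Let $B$ be the unit ball, $S=\partial B$, and $\mathbb P$ the $L^2(B)$ projection onto divergence-free fields tangent to $S$. The limit problem is

$$
\partial_tv+\mathbb P(v\cdot\nabla v)=0,\qquad v=\mathbb Pv, \tag{1.2}
$$

with flow $\zeta$. We write $\|\cdot\|_\sigma$ and $|\cdot|_\sigma$ for the norms of $H^\sigma(B)$ and $H^\sigma(S)$.

### 1.1. Previous results

Disconzi and Ebin [DE1] treated $d=2$, $\Omega_0=B$, and $u_0\in H^{11/2}$ tangent to $S$. Assuming that the solutions lie in a special class of embeddings, they proved $\eta_k\to\zeta$ in $C^1([0,T];H^{9/2})$ for some $T>0$.

The best result known to me is their later theorem [DE2, Theorem 1.2], for $d=3$ and, with the same proof, $d=2$. It removes the assumption on the embeddings and gives convergence in $C^1([0,T];H^s)$, $s>7/2$, for initial velocities converging in $H^s$. It requires that $\Omega_0$ be a ball, that $\|(I-\mathbb P)u_{0k}\|_s\le Ck^{-1/2}$, and that $T$ be sufficiently small.

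We allow perturbed balls and remove the other two restrictions. We first state the result for $\Omega_0=B$.

**Theorem 1.** *Let $s\ge5$ be an odd integer and $\Omega_0=B$. Let $u_{0k}$ be divergence-free fields, bounded in $H^s(B)$ and converging in $L^2$ to $u_0$. No boundary condition is imposed. Write $u_0=\mathbb Pu_0+\bar u+w_0$, where $\bar u$ is the mean of $u_0$. Let $v$ solve (1.2) with data $\mathbb Pu_0$ on its maximal interval $[0,T^*)$, so that $T^*=\infty$ if $d=2$.*

*For every $0<T<T^*$ and all large $k$, (1.1) has a solution on $[0,T]$. For every $0\le\sigma<s$:*

*(a) $\eta_k-t\bar u\to\zeta$ in $C([0,T];H^\sigma)$;*

*(b) $\int_0^T\|\partial_t\eta_k-\bar u-\partial_t\zeta\|_0^2\,dt\to\frac T2\|w_0\|_0^2$;*

*(c) $\eta_k\to\zeta$ in $C^1([0,T];H^\sigma)$ if and only if $u_0$ is tangent to $S$.*

The case $s=5$ contains the main theorem of [DE1], for every $T$. We do not recover the range $7/2<s<5$ or the endpoint $\sigma=s$ of [DE2].

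### 1.2. The general theorem

Put $\varepsilon=k^{-1/2}$, and let $\tilde f$ be the harmonic extension to $B$ of a function $f$ on $S$. We describe a nearly spherical domain of volume $|B|$ by a function $h$ of mean zero on $S$:

$$
1+\rho=(1+d\varepsilon h)^{1/d},\qquad \Phi(x)=(1+\tilde\rho(x))\,x,\qquad\Omega=\Phi(B).
$$

Norms of functions on $\Omega$ and $\Gamma$ are those of their compositions with $\Phi$. Set

$$
\hat u=u\circ\Phi,\qquad M_\sigma=\|\hat u\|_\sigma+|h|_{\sigma+1}.
$$

For vector fields $X,Y,Y'$ put $\omega_X(Y,Y')=Y_iY'_j(\partial_iX_j-\partial_jX_i)$ and $\iota_Y\omega_X=\omega_X(Y,\cdot)$. If $(I-\mathbb P)X=\nabla g$, let $\mathcal GX=g|_S$, normalized to have mean zero.

Let $\mathcal H_l$ be the spherical harmonics of degree $l$, and let $f_l=P_lf$ be the projection of $f$ onto $\mathcal H_l$. Define $\Lambda$, $L_0=-\Delta_S-n$ and $A$ by their eigenvalues on $\mathcal H_l$:

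$$
\Lambda=l,\qquad L_0=(l-1)(l+n),\qquad A=\nu_l:=\sqrt{l(l-1)(l+n)}.
$$

Let $\mathcal X^\sigma$ be the space of complex functions $Z=\sum_{l\ge2}Z_l$ with $|Z|_\sigma^2=\sum l^{2\sigma}|Z_l|_0^2<\infty$. We identify such a function with a real pair $(h,\psi)$ through $Z=L_0^{1/2}h+i\Lambda^{1/2}\psi$.

The Euler flow acts on the waves through an operator $\mathcal S(v)$. It preserves each $\mathcal H_l$ and is the complexification of the skew-symmetric operator given by

$$
\int_S\chi\,\mathcal S(v)f=\frac12\int_Sv\cdot(f\nabla_S\chi-\chi\nabla_Sf)-\frac1{2l}\int_B\omega_v(\nabla\tilde f,\nabla\tilde\chi),\qquad f,\chi\in\mathcal H_l. \tag{1.3}
$$

The waves interact through the cubic functional

$$
H_3=\frac12\int_Sh\big(|\nabla_S\psi|^2-(\Lambda\psi)^2\big)+(d+1)\int_S\Big(\frac n6h^3-\frac12h|\nabla_Sh|^2\Big). \tag{1.4}
$$

With the gradient taken in the real inner product of $\mathcal X^0$, put

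$$
\mathcal Q(Z)=-iA\nabla H_3(Z),\qquad \mathcal R(Z)=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau e^{i\theta A}\mathcal Q(e^{-i\theta A}Z)\,d\theta .
$$

The *averaged equation* is

$$
\partial_tW=\mathcal S(v)W+\mathcal R(W),\qquad W(0)=Z_0:=P_{\ge2}\big(L_0^{1/2}h_0+i\Lambda^{1/2}\mathcal G\hat u_0\big). \tag{1.5}
$$

Here $h_0$ and $\hat u_0$ are the initial values. We work in the centre of mass frame:

$$
\int_{\Omega_0}x\,dx=\int_{\Omega_0}u_0\,dx=0. \tag{1.6}
$$

**Theorem 2.** *Let $s\ge5$ be odd and $K,T>0$. There are $\lambda_0,C>0$, depending only on $s,K,T$, with the following property.*

*Let $v\in C([0,T];H^s)$ solve (1.2) with $\|v\|_s\le K$. Let $(h_0,u_0)$ satisfy $\operatorname{div}u_0=0$, (1.6), $M_s(0)\le K$, and*

$$
\lambda:=\varepsilon+\|\mathbb P\hat u_0-v(0)\|_{s-2}\le\lambda_0 .
$$

*Then (1.1) and (1.5) have solutions on $[0,T]$ with $M_s+|W|_s\le C$. Let $(h^{\rm w},\psi^{\rm w})$ be the pair corresponding to $e^{-itA/\varepsilon}W$. On $[0,T]$,*

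$$
\|\mathbb P\hat u-v\|_{s-2}+\|\eta\circ\Phi(0)-\zeta\|_{L^\infty}\le C\lambda, \tag{1.7}
$$

$$
\|\hat u-v-\nabla\tilde\psi^{\rm w}\|_\sigma+|h-h^{\rm w}|_{\sigma+1}\le
\begin{cases}C\lambda^{1/5},&\sigma=0,\\ C\lambda,&\sigma=s-11,\ \text{if }s\ge11.\end{cases} \tag{1.8}
$$

*If $d=2$, then $\mathcal R=0$ and*

$$
W(t,\theta)=\sum_{l\ge2}(P_lZ_0)(\theta-\Theta_l(t)),\qquad
\Theta_l(t)=\frac1{2\pi}\int_0^t\!\!\int_B(1-|x|^{2l-2})\operatorname{curl}v\,dx\,dt'. \tag{1.9}
$$

The rate $k^{-1/2}$ that (1.8) gives for the velocity is optimal, even for the data of [DE1]; see Section 6.

### 1.3. Tools and credit

Besides standard Sobolev and elliptic estimates, we use the following results.

- **Local theory for (1.1)** [CS, SZ2, DE2]. For fixed $k>0$, smooth data generate a unique smooth solution for a short time. Uniqueness also holds if $u_0\in H^{11/2}$ and $\Gamma_0\in H^{13/2}$ [CS], so our solutions agree with those of [DE1].
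- **Theory of (1.2)** [EM, Te, Ka]. The problem is locally well-posed in $H^s$ for integers $s\ge3$, and globally if $d=2$.
- **Siegel's theorem** [Si, IX.4.3]. If $f\in\mathbb Z[x]$ is a cubic with distinct roots, then $y^2=f(x)$ has finitely many integer solutions.

The energy in Section 2 follows the curvature method of Shatah and Zeng [SZ1]. We filter the fast oscillations as in Schochet [Sc]. For $d=3$ there are three-wave resonances, such as $\nu_8=2\nu_5$ [NB]. Shao [Sh] discusses the obstruction that resonances create and relates the $\nu_l$ to elliptic curves. Grouping frequencies by squarefree part is an idea from the theory of discrete resonances [Kr].

## 2. A uniform energy estimate

Write $m=M_{9/2}$.

**Proposition 3.** *There is an absolute constant $\delta>0$ with the following property. Suppose that $\varepsilon\le1$, that a smooth solution of (1.1) satisfies $m\le m_*$ on $[0,T_1]$, and that $\varepsilon m_*\le\delta$. Then for every odd $s\ge5$,*

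$$
M_s(t)\le C_s\,(M_s(0)+m_*)\,e^{C_sm_*t},\qquad 0\le t\le T_1,
$$

*with $C_s$ independent of $\varepsilon$.*

### 2.1. Tame inequalities

Let $\mathsf A$ be a sum of products of Sobolev norms, possibly multiplied by $\varepsilon$. We write $\|f\|_\sigma\preceq\mathsf A$ if for every $r\ge0$

$$
\|f\|_{\sigma+r}\le C_r\big(\mathsf A^{(r)}+|\rho|_{5+r}\mathsf A\big).
$$

Here $\mathsf A^{(r)}$ is the sum of the terms obtained by raising one index in one product by $r$. A factor $m$ is raised to $M_{9/2+r}$. We use the same notation on the boundary. Such inequalities can be chained.

When $|\rho|_5$ is below an absolute constant, the usual estimates take the following form.

- **(T1)** $\|fg\|_\sigma\preceq\|f\|_\sigma\|g\|_\tau$ for $0\le\sigma\le\tau$ and $\tau\ge2$, and likewise on $\Gamma$.
- **(T2)** $|f|_{\sigma-1/2}+\|\nabla f\|_{\sigma-1}\preceq\|f\|_\sigma$ for $1\le\sigma\le\frac{11}2$, and $|\nabla_\Gamma f|_{\sigma-1}\preceq|f|_\sigma$ for $1\le\sigma\le5$.
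- **(T3)** $\|f\|_\sigma\preceq\|\Delta f\|_{\sigma-2}+|f|_{\sigma-1/2}$ for $2\le\sigma\le\frac{11}2$.
- **(T4)** $|f|_\sigma\preceq|\Delta_\Gamma f|_{\sigma-2}+|f|_{\sigma-1}$ for $2\le\sigma\le4$.
- **(T5)** $\|u\|_{9/2}\preceq\|\omega_u\|_{7/2}+|u\cdot N|_4+\|u\|_{7/2}$ if $\operatorname{div}u=0$.

Indeed, after pulling back, the coefficients are smooth functions of $D\Phi$, and $\|D\Phi-I\|_{9/2+r}\lesssim|\rho|_{5+r}$. The unshifted estimates are small perturbations of those on $B$. The shifted ones follow by commuting with rotation fields, recovering radial derivatives from the equations, and using the Moser inequalities [Ta, Ch. 13]. This step needs no further smallness.

Let $\Pi=\nabla_\Gamma N$. The Moser inequalities also give $|\rho|_{5+r}\lesssim\varepsilon M_{4+r}$ and

$$
|\rho|_{11/2}+|N-x|_{9/2}+|\Pi-(I-x\otimes x)|_{7/2}\preceq\varepsilon m. \tag{2.1}
$$

By interpolation,

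$$
M_aM_b\lesssim mM_{a+b-9/2}\qquad(a,b\ge9/2). \tag{2.2}
$$

Since $\varepsilon m\le\delta$, we obtain the following rule for $a\ge9/2$, $\alpha\in\{0,1\}$ and $r\ge0$:

$$
|f|_\sigma\preceq m^\alpha M_a\quad\Longrightarrow\quad|f|_{\sigma+r}\preceq m^\alpha M_{a+r}. \tag{2.3}
$$

### 2.2. Commutators

Let $\mathcal E$ be harmonic extension to $\Omega_t$, and put $\mathcal N=\partial_N\mathcal E$ and $L=-\Delta_\Gamma-n$. Both $\mathcal N$ and $L$ are symmetric for the inner product $\langle\cdot,\cdot\rangle$ of $L^2(\Gamma_t)$.

**Lemma 4.** *We have*

$$
|[D_t,L]f|_{\sigma-2}\preceq m|f|_\sigma\quad(2\le\sigma\le4),\qquad
|[D_t,\mathcal N]f|_1\lesssim m|f|_2,\qquad
|[L,\mathcal N]f|_{5/2}\preceq\varepsilon m|f|_{7/2}.
$$

*Proof.* Let $\underline\partial_i$ be the components of $\nabla_\Gamma$. The standard identities (see [SZ1, §3])

$$
D_tN=-N_j\nabla_\Gamma u_j,\qquad
[D_t,\underline\partial_i]f=-\underline\partial_iu_j\,\underline\partial_jf+N_iN_j\,\underline\partial_lu_j\,\underline\partial_lf \tag{2.4}
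$$

and $|u|_4\preceq m$ give the first estimate.

Put $\phi=\mathcal Ef$, and let $\Delta_0^{-1}$ be the inverse of the Dirichlet Laplacian. Then

$$
[D_t,\mathcal N]f=(D_tN-\partial_Nu)\cdot\nabla\phi+\partial_N\Delta_0^{-1}\big(2\nabla u:\nabla^2\phi+\Delta u\cdot\nabla\phi\big).
$$

The second estimate follows from (T1)–(T3), since $\|\phi\|_{5/2}\lesssim|f|_2$.

For the third, let $g_0=|x|^2I-x\otimes x$. The operator $g_0:\nabla^2-nx\cdot\nabla$ is the angular Laplacian, so it commutes with $\Delta$. By (2.1) and a fixed extension operator on $B$, we can choose a symmetric matrix field $g=g_0+g'$ and a vector field $e=nx+e'$ on $\Omega$ with

$$
g=I-N\otimes N,\quad\partial_Ng=2\Pi,\quad e=\kappa N\ \text{ on }\Gamma,\qquad\|g'\|_5+\|e'\|_4\preceq\varepsilon m .
$$

Set $\mathcal D=g:\nabla^2-e\cdot\nabla$. On $\Gamma$ this operator equals $\Delta_\Gamma$. Hence, on $\Gamma$,

$$
\Delta_\Gamma\mathcal Nf=N\cdot\mathcal D\nabla\phi+2\Pi:\nabla^2\phi+\Delta_\Gamma N\cdot\nabla\phi
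=\partial_N\mathcal D\phi+(\Delta_\Gamma N+\partial_Ne)\cdot\nabla\phi .
$$

Since $\mathcal D\phi=\mathcal E\Delta_\Gamma f+\Delta_0^{-1}\Delta\mathcal D\phi$, we get

$$
[\Delta_\Gamma,\mathcal N]f=(\Delta_\Gamma N+\partial_Ne)\cdot\nabla\phi+\partial_N\Delta_0^{-1}\Delta\mathcal D\phi. \tag{2.5}
$$

The identity $\Delta_\Gamma N=\nabla_\Gamma\kappa-|\Pi|^2N$ shows that the first coefficient is $\nabla_\Gamma\kappa+(n-|\Pi|^2)N+\partial_Ne'$. Its $H^{5/2}$ norm is $\preceq\varepsilon m$.

For the second term, let $\Sigma$ be the total symmetrization of $\nabla g'$. Then

$$
\Delta\mathcal D\phi=2\Sigma:\nabla^3\phi+(\Delta g'-2\nabla e'):\nabla^2\phi-\Delta e'\cdot\nabla\phi .
$$

The tensor $\Sigma$ vanishes on $\Gamma$. Indeed, for a constant vector $\xi$ we have $(\partial_\xi g_0)(\xi,\xi)=0$. On $\Gamma$, the tangential and normal derivatives in $(\partial_\xi g)(\xi,\xi)$ contribute $-2(\xi\cdot N)\Pi(\xi,\xi)$ and $2(\xi\cdot N)\Pi(\xi,\xi)$, which cancel.

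Because $\nabla^3\phi$ is harmonic, (T3) now gives

$$
\|\Sigma:\nabla^3\phi\|_2\preceq\|\Delta\Sigma:\nabla^3\phi+2\nabla\Sigma:\nabla^4\phi\|_0\preceq\varepsilon m\|\phi\|_4 .
$$

Thus $\|\Delta\mathcal D\phi\|_2\preceq\varepsilon m|f|_{7/2}$, and (2.5) proves the claim. ∎

### 2.3. The curvature system

For a vector field $X$ on $\Gamma$ put

$$
\mathcal KX=-N\cdot\Delta_\Gamma X-2\Pi:\nabla_\Gamma X=-(\Delta_\Gamma+|\Pi|^2)(X\cdot N)+X\cdot\nabla_\Gamma\kappa. \tag{2.6}
$$

By (2.4), $D_t\kappa=\mathcal Ku$. Define

$$
q=\frac{\kappa-n}\varepsilon,\qquad z=\mathcal Ku,\qquad q_i=L^iq,\qquad z_i=L^iz .
$$

Define $F_i$ and $G_i$ by

$$
D_tq_i=\varepsilon^{-1}z_i+F_i,\qquad D_tz_i=-\varepsilon^{-1}L\mathcal Nq_i+G_i. \tag{2.7}
$$

We claim that

$$
|q_i|_{7/2}+|z_i|_2\preceq M_{2i+9/2},\qquad|F_i|_{7/2}+|G_i|_2\preceq mM_{2i+9/2}\qquad(i\ge0), \tag{2.8}
$$

$$
|q_i|_{3/2}+|z_i|_0\preceq M_{2i+5/2},\qquad|F_i|_{3/2}+|G_i|_0\preceq mM_{2i+5/2}\qquad(i\ge1). \tag{2.9}
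$$

We have $F_0=0$. The pressure is

$$
p=n\varepsilon^{-2}+\varepsilon^{-1}\mathcal Eq+p_0,\qquad p_0=-\Delta_0^{-1}\operatorname{tr}\big((\nabla u)^2\big),
$$

and $\|p_0\|_{11/2}\preceq m^2$. By (2.6),

$$
G_0=\varepsilon^{-1}(|\Pi|^2-n)\mathcal Nq-|\nabla_\Gamma q|^2-\mathcal K\nabla p_0+[D_t,\mathcal K]u .
$$

By (2.4), the last term is a sum of contractions of $\nabla_\Gamma u\otimes\nabla_\Gamma^2u$ and $\Pi\otimes\nabla_\Gamma u\otimes\nabla_\Gamma u$, with coefficients polynomial in $N$. So every term of $G_0$ is $\preceq m^2$ in $H^2(\Gamma)$. With (2.1), this proves (2.8) for $i=0$.

Next,

$$
F_{i+1}=LF_i+[D_t,L]q_i,\qquad G_{i+1}=LG_i+[D_t,L]z_i-\varepsilon^{-1}L[L,\mathcal N]q_i .
$$

By Lemma 4, (2.8) for $i$ implies (2.9) for $i+1$. By (2.3) with $r=2$, this implies (2.8) for $i+1$. The claim follows by induction.

### 2.4. Proof of Proposition 3

Write $s=2j+3$ with $j\ge1$, and set

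$$
E=\langle\mathcal Nz_j,z_j\rangle+\langle L\mathcal Nq_j,\mathcal Nq_j\rangle+\sum_{|\alpha|\le s-1}\int_{\Omega_t}|\partial^\alpha\omega_u|^2 .
$$

By (2.9) and (2.3),

$$
|q_j|_2+|z_j|_{1/2}\lesssim M_s,\qquad|F_j|_2+|G_j|_{1/2}\lesssim mM_s. \tag{2.10}
$$

For integers $\sigma\ge1$, the chain rule shows that the Eulerian norm $\|f\|_{H^\sigma(\Omega_t)}$ and $\|f\|_\sigma$ bound each other, up to constants and the error $C|\rho|_{\sigma-1/2}\|\nabla f\|_{L^\infty}$. In particular $|E|\lesssim M_s^2$.

*Time derivative.* Differentiating $\int_{\Omega_t}|\nabla\mathcal Ef|^2$ and $\int_{\Gamma_t}(|\nabla_\Gamma f|^2-nf^2)$ gives

$$
\tfrac d{dt}\langle\mathcal Nf,f\rangle=2\langle\mathcal Nf,D_tf\rangle+O(m|f|_{1/2}^2),\qquad
\tfrac d{dt}\langle Lf,f\rangle=2\langle Lf,D_tf\rangle+O(m|f|_1^2).
$$

Insert (2.7). The two terms $\mp2\varepsilon^{-1}\langle L\mathcal Nq_j,\mathcal Nz_j\rangle$ cancel. The first two terms of $E$ therefore have derivative

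$$
2\langle\mathcal Nz_j,G_j\rangle+2\big\langle L\mathcal Nq_j,\ \mathcal NF_j+[D_t,\mathcal N]q_j\big\rangle+O(mM_s^2)=O(mM_s^2),
$$

by (2.10) and Lemma 4. The vorticity equation expresses $D_t\omega_u$ as a bilinear form in $\nabla u$ and $\omega_u$. The usual transport estimate bounds the derivative of the last term of $E$ by $C\|\nabla u\|_{L^\infty}\|u\|^2_{H^s(\Omega_t)}$. Thus

$$
|E'|\lesssim mM_s^2. \tag{2.11}
$$

*Coercivity.* Put $M'=M_{s-1/2}$. For $0\le i\le j$ let

$$
r_i=s-\tfrac92-2i,\qquad e_i=|q_i|_{7/2+r_i}+|z_i|_{2+r_i}.
$$

Then $e_j=|q_j|_2+|z_j|_{1/2}$. The trace inequality, the Neumann estimate $|f|_2\lesssim|\mathcal Nf|_1+|f|_0$, and (2.9) give

$$
e_j^2+\|\omega_u\|_{s-1}^2\lesssim E+CM'^2 .
$$

For $i<j$ we have $r_i\ge1/2$. Hence (T4), (2.8), (2.2) and (2.3) give

$$
e_i\lesssim e_{i+1}+M'+\varepsilon M_{4+r_i}M_{2i+9/2}\lesssim e_{i+1}+M' .
$$

So $|q|_{s-1}+|z|_{s-5/2}=e_0\lesssim e_j+M'$.

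The relation $\kappa-n=\varepsilon q$ is a quasilinear elliptic equation for $\rho$ on $S$, and $\rho$ is small in $C^2$. It gives $|h|_{s+1}\lesssim|q|_{s-1}+|h|_s$.

For $u_N=u\cdot N$, (2.6) reads

$$
-\Delta_\Gamma u_N=z+|\Pi|^2u_N-u\cdot\nabla_\Gamma\kappa .
$$

The last two terms are $\preceq m$ in $H^{5/2}$, hence $O(M')$ in $H^{s-5/2}$. Apply (T4) with $\sigma=4$ and then (T5), both with shift $r=s-9/2$. Since $|\rho|_{s+1/2}\,m\lesssim M'$, we obtain

$$
\|u\|_s\lesssim\|\omega_u\|_{s-1}+|z|_{s-5/2}+M' .
$$

Altogether $M_s^2\lesssim E+CM'^2$. Interpolating $M'$ between $M_s$ and $m$ gives $M_s^2\lesssim E+Cm^2$. Now (2.11) and Gronwall's inequality finish the proof. ∎

## 3. The averaged equation

A *triad* is a triple of integers $a,b,c\ge2$, each at most the sum of the other two. Write $l_-$ and $l_+$ for its smallest and largest entries. Its *phases* are the numbers $\nu_c\pm\nu_a\pm\nu_b$. It is *resonant* if some phase vanishes.

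**Lemma 5.**

*(i) We have $\nu_l>1$ and $\nu_{l+1}-\nu_l\ge\sqrt{l-1}$ for $l\ge2$. Also $\nu_{a+b}>\nu_a+\nu_b$.*

*(ii) If a phase $\vartheta$ satisfies $|\vartheta|\le1$, then $l_+\lesssim l_-^3$. Every nonzero phase satisfies $|\vartheta|\gtrsim l_+^{-9/2}$.*

*(iii) The integers $l\ge2$ can be partitioned into finite sets, called clusters, so that each resonant triad lies in one cluster.*

*Proof.* The ratio $\nu_l/l=(l+n-1-n/l)^{1/2}$ is strictly increasing and exceeds $\sqrt{l-1}$. This gives (i).

For (ii), order the entries as $a\le b\le c$. Up to sign, only $\nu_c-\nu_b-\nu_a$ can have modulus at most $1$. In that case $c>b$ and $\nu_a+1\ge\sqrt{c-2}$, so $c\lesssim a^3$. The product of the four phases is an integer polynomial in $\nu_a^2,\nu_b^2,\nu_c^2$, hence an integer. The other three phases lie in $(1,3\nu_c]$. This gives the lower bound.

For (iii), let $\mathcal C_D$ be the set of $l$ for which the integer $\nu_l^2$ has squarefree part $D$. If $\nu_c=\nu_a+\nu_b$, then $\nu_a\nu_b$ is rational. So $\nu_a$, $\nu_b$ and hence $\nu_c$ are rational multiples of the same $\sqrt D$. Each $l\in\mathcal C_D$ gives an integer solution of $y^2=D\,l(l-1)(l+n)$. By Siegel's theorem, $\mathcal C_D$ is finite. ∎

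We next estimate the coefficients of $\mathcal Q$. For $f\in\mathcal H_a$, $g\in\mathcal H_b$ and $\chi\in\mathcal H_c$, the integral $\int fg\chi$ vanishes unless $(a,b,c)$ is a triad. Since $\|f\|_{L^\infty}\lesssim a^{1/2}|f|_0$, and likewise for $g$ and $\chi$,

$$
|P_c(fg)|_0\lesssim l_-^{1/2}|f|_0|g|_0. \tag{3.1}
$$

Integration by parts gives $\int f\,\nabla_Sg\cdot\nabla_S\chi=(bc+\tau)\int fg\chi$, where

$$
2\tau=(n-1)(b+c-a)-(a-b+c)(a+b-c).
$$

For $b\le c$, the triangle inequalities give $|\tau|\lesssim b+a\min(a,b)\lesssim bc$ and $c\ge l_+/2$. In the variable $Z$, the first integral in (1.4) has coefficients $O(|\tau|/(a\sqrt{bc}))$, and the second has coefficients $O(1/a)$. Therefore, with $Z^+=Z$ and $Z^-=\bar Z$,

$$
P_c\mathcal Q(Z)=\nu_c\sum_{a,b,\pm,\pm}\mu^{\pm\pm}_{abc}\,P_c(Z_a^\pm Z_b^\pm),\qquad
|\mu^{\pm\pm}_{abc}|\lesssim\frac1{l_-}+\Big(\frac{l_-}{l_+}\Big)^{1/2}. \tag{3.2}
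$$

The average $\mathcal R$ keeps exactly the terms whose phase $\nu_c\mp\nu_a\mp\nu_b$ vanishes. Let $\mathcal R(f,g)$ be the associated symmetric real-bilinear map.

**Lemma 6.** *For $\sigma\ge0$,*

$$
|\mathcal R(f)|_\sigma\le C_\sigma|f|_{19/4}|f|_\sigma,\qquad
|\mathcal R(f,g)|_\sigma\le C_\sigma|f|_{\max(\sigma,19/4)}|g|_\sigma .
$$

*Proof.* By (3.1), (3.2) and Lemma 5(ii), each resonant term has $L^2$ norm at most $Cl_-^4|f_a|_0|g_b|_0$. On a triad,

$$
c^\sigma l_-^{19/4}\lesssim\max(a,b)^\sigma\min(a,b)^{19/4}.
$$

The right side is bounded both by $a^\sigma b^{19/4}+a^{19/4}b^\sigma$ and by $a^{\max(\sigma,19/4)}b^\sigma$. By duality it remains to show, for nonnegative sequences, that

$$
\sum_{\text{resonant}}l_-^{-3/4}x_ay_bz_c\lesssim\|x\|_{\ell^2}\|y\|_{\ell^2}\|z\|_{\ell^2}.
$$

Fix the smallest index. Each of the other two indices then determines the third, up to two choices, so we can sum over them by Cauchy–Schwarz. Finally sum over the smallest index, using $(l^{-3/4})\in\ell^2$. ∎

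**Proposition 7.** *Let $s\ge5$, $v\in C([0,T];C^1(\bar B))$ and $|Z_0|_s\le K$. Then (1.5) has a unique solution $W\in C([0,T];\mathcal X^s)$. It satisfies $|W(t)|_0=|Z_0|_0$ and $|W(t)|_s\le C(s,K,T)$. On this set of data, $Z_0\mapsto W$ is Lipschitz for the $L^2$ norm. If $d=2$, then (1.9) holds.*

*Proof.* The operator $\mathcal S(v)$ is skew on each $\mathcal H_l$, with norm at most $Cl\|v\|_{C^1}$. It therefore contributes nothing to the derivative of any norm $|\cdot|_\sigma$.

Let $f$ be a finite sum of harmonics and $Z=e^{-i\theta A}f$. Then

$$
\operatorname{Re}\int_S\mathcal Q(Z)\bar Z=\operatorname{Re}\int_S\nabla H_3(Z)\,\overline{iAZ}=-\frac d{d\theta}H_3(e^{-i\theta A}f).
$$

Averaging in $\theta$ gives $\operatorname{Re}\int\mathcal R(f)\bar f=0$.

By Lemma 5(iii), (1.5) splits into independent finite-dimensional ODEs for $W^D=\sum_{l\in\mathcal C_D}W_l$. Each conserves $|W^D|_0$, so each is solvable on $[0,T]$. By Lemma 6,

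$$
\tfrac d{dt}|W^D|_\sigma\le C_\sigma|W^D|_{19/4}|W^D|_\sigma. \tag{3.3}
$$

Choose $l_0$ with $Kl_0^{-1/4}\le(2C_{19/4}T)^{-1}$. If $\min\mathcal C_D\ge l_0$, then $|W^D(0)|_{19/4}\le Kl_0^{-1/4}$, and by (3.3) this norm at most doubles on $[0,T]$. There are only finitely many other clusters. On each of them,

$$
|W^D|_{19/4}\le(\max\mathcal C_D)^{19/4}K .
$$

Thus $\sup_D|W^D|_{19/4}\le C(K,T)$. Now (3.3) gives $|W^D(t)|_s\le C|W^D(0)|_s$ uniformly in $D$, and we sum over $D$. Uniqueness and Lipschitz dependence follow from Lemma 6 with $\sigma=0$.

If $d=2$, a nonzero triple integral requires the largest degree to be the sum of the other two. So $\mathcal R=0$ by Lemma 5(i). Taking $f=\cos l\theta$ and $\chi=\sin l\theta$ in (1.3) and using Stokes' theorem gives

$$
\int_S\chi\,\mathcal S(v)f=\frac l2\int_B(1-|x|^{2l-2})\operatorname{curl}v .
$$

A skew operator on the two-dimensional space $\mathcal H_l$ is determined by this entry. Hence $\mathcal S(v)=-\Theta_l'\,\partial_\theta$ on $\mathcal H_l$, which proves (1.9). ∎

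## 4. The equations on the ball

In this section we take a smooth solution on $[0,T_1]\subset[0,T]$ with $M_s\le K_2$ and $\varepsilon$ small. In place of (1.6), we assume only that both integrals there have size at most $\varepsilon^2$. Constants may depend on $K_2$ and $T$. The symbol $O_\sigma(\varepsilon)$ denotes a term of size $C\varepsilon$ in $H^\sigma(B)$ or $H^\sigma(S)$.

The operator $\mathcal G$ maps $H^\sigma(B)$ to $H^{\sigma+1/2}(S)$ for $\sigma\ge0$, and

$$
\int_S\chi\,\Lambda\mathcal GX=\int_BX\cdot\nabla\tilde\chi. \tag{4.1}
$$

Put

$$
U=D\Phi^T\hat u,\qquad V=\mathbb PU,\qquad\psi=\mathcal GU,
$$

$$
\mathbf a=\det D\Phi\,(D\Phi^TD\Phi)^{-1},\qquad\mathbf b=D\Phi^{-1}(\hat u-\partial_t\Phi).
$$

Note that $\omega_U=\omega_V$. The chain rule and the Piola identity turn (1.1) into

$$
\partial_tU+\iota_{\mathbf b}\omega_V+\nabla\big(p\circ\Phi+\tfrac12|\hat u|^2-\hat u\cdot\partial_t\Phi\big)=0, \tag{4.2}
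$$

$$
\operatorname{div}(\mathbf aU)=0,\qquad\varepsilon\partial_th=(1+\rho)^n\partial_t\rho=\mathbf aU\cdot x|_S=\Lambda\mathcal G(\mathbf aU). \tag{4.3}
$$

Let $\xi=\tilde hx$. Then $\mathbf a=I+\varepsilon\mathbf a_1(h)+O_s(\varepsilon^2)$, where

$$
\mathbf a_1(h)=(\operatorname{div}\xi)I-D\xi-D\xi^T .
$$

In particular $\operatorname{div}U=O_{s-1}(\varepsilon)$. Also $U=\hat u+O_s(\varepsilon)$. The Dirichlet estimate on $B$ and (4.3) give

$$
\hat u=V+\nabla\tilde\psi+O_s(\varepsilon),\qquad
\partial_t\Phi=x\,\widetilde{\Lambda\psi}+O_s(\varepsilon),\qquad
\mathbf b=V+\beta(\psi)+O_s(\varepsilon), \tag{4.4}
$$

where $\beta(\psi)=\nabla\tilde\psi-x\,\widetilde{\Lambda\psi}$. They also give

$$
\partial_th=\varepsilon^{-1}\Lambda\psi+\Lambda\mathcal G\big(\mathbf a_1(h)(V+\nabla\tilde\psi)\big)+O_{s-1/2}(\varepsilon). \tag{4.5}
$$

Let $H_3^{\rm p}(h)$ be the second term of (1.4). Expanding the area gives

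$$
|\Gamma|=\int_S(1+\rho)^{n-1}\sqrt{(1+\rho)^2+|\nabla_S\rho|^2}
=|S|+n\varepsilon\!\int_S h+\frac{\varepsilon^2}2\!\int_S hL_0h+\varepsilon^3H_3^{\rm p}+O(\varepsilon^4).
$$

The variational derivative of $|\Gamma|$ with respect to unconstrained $h$ is $\varepsilon\kappa$. Comparing Taylor coefficients,

$$
\kappa=n+\varepsilon L_0h+\varepsilon^2\partial_hH_3^{\rm p}+O_{s-1}(\varepsilon^3).
$$

Apply $\mathcal G$ to (4.2) and use (4.4). Modulo functions of $t$ alone,

$$
\partial_t\psi=-\varepsilon^{-1}L_0h-\partial_hH_3-V\cdot\nabla_S\psi-\mathcal G\iota_{\beta(\psi)}\omega_V-\mathcal G(V\cdot\nabla V)+O_{s-1}(\varepsilon). \tag{4.6}
$$

We now identify the quadratic terms. Let $X$ be divergence-free and $Y=\nabla\tilde\chi$. The tensor $T_{ij}=\delta_{ij}X\cdot Y-X_iY_j-X_jY_i$ satisfies

$$
\mathbf a_1X\cdot Y=T_{ij}\partial_j\xi_i,\qquad\partial_jT_{ij}=(\partial_iX_j-\partial_jX_i)Y_j .
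$$

So (4.1) and integration by parts give

$$
\int_S\chi\,\Lambda\mathcal G(\mathbf a_1(h)X)=\int_Sh\big(X\cdot\nabla_S\chi-(X\cdot x)\Lambda\chi\big)-\int_B\omega_X(\tilde hx,\nabla\tilde\chi). \tag{4.7}
$$

Taking $X=\nabla\tilde\psi$ shows that $\Lambda\mathcal G(\mathbf a_1(h)\nabla\tilde\psi)=\partial_\psi H_3$.

Write the terms of (4.5) and (4.6) that are linear in $V$ as $T_1h$ and $T_2\psi$. For $f,\chi\in\mathcal H_l$, (4.7) and (4.1) give

$$
\int_S\chi\,T_1f=\int_Sf\,V\cdot\nabla_S\chi-\int_B\omega_V(\tilde fx,\nabla\tilde\chi),
$$

$$
\int_S\chi\,T_2f=-\int_S\chi\,V\cdot\nabla_Sf-\frac1l\int_B\omega_V(\nabla\tilde f,\nabla\tilde\chi)+\int_B\omega_V(\tilde fx,\nabla\tilde\chi).
$$

Hence

$$
\tfrac12P_l(T_1+T_2)P_l=\mathcal S(V)P_l. \tag{4.8}
$$

Momentum is conserved, so $\int_{\Omega_t}x$ and $\int_{\Omega_t}u$ remain $O(\varepsilon^2)$. These integrals equal $\varepsilon\int_Shx+O(\varepsilon^2)$ and $\int_S\psi x+O(\varepsilon)$ respectively. Thus

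$$
P_1h=O(\varepsilon),\qquad P_1\psi=O(\varepsilon). \tag{4.9}
$$

Set $Z=P_{\ge2}(L_0^{1/2}h+i\Lambda^{1/2}\psi)$. Then $Z(0)=Z_0+O_s(\varepsilon)$, and (4.5)–(4.9) give

$$
\partial_tZ=-\frac i\varepsilon AZ+\mathcal Q(Z)+\mathcal A_+(V)Z+\mathcal A_-(V)\bar Z+\mathcal F(V)+O_{s-3/2}(\varepsilon). \tag{4.10}
$$

Here

$$
\mathcal A_\pm=\tfrac12\big(L_0^{1/2}P_{\ge2}T_1L_0^{-1/2}\pm\Lambda^{1/2}P_{\ge2}T_2\Lambda^{-1/2}\big),\qquad
\mathcal F(V)=-i\Lambda^{1/2}P_{\ge2}\mathcal G(V\cdot\nabla V),
$$

and $P_l\mathcal A_+(V)P_l=\mathcal S(V)P_l$ by (4.8).

Apply the product estimates to the expressions in (4.5) and (4.6). They show that all four quadratic terms in (4.10) come from bounded bilinear maps

$$
H^{\sigma+3/2}\times H^{\sigma+3/2}\to\mathcal X^\sigma,\qquad\sigma\ge\tfrac12. \tag{4.11}
$$

## 5. Proof of Theorem 2

In Steps 1–3 we keep the assumptions of Section 4.

**Step 1: the Euler part.** Let $\Xi=\beta(\Lambda^{-1}h)$, which is bounded in $H^s$. By (4.4) and (4.5),

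$$
\mathbf b=V+\varepsilon\partial_t\Xi+O_s(\varepsilon). \tag{5.1}
$$

By (4.2), $\partial_tV=-\mathbb P\iota_{\mathbf b}\omega_V$, which is bounded in $H^{s-1}$. So $V^*=V+\varepsilon\mathbb P\iota_\Xi\omega_V$ satisfies

$$
V^*=V+O_{s-1}(\varepsilon),\qquad\partial_tV^*+\mathbb P(V^*\cdot\nabla V^*)=O_{s-2}(\varepsilon).
$$

The difference $y=V^*-v$ solves

$$
\partial_ty+\mathbb P(V^*\cdot\nabla y+y\cdot\nabla v)=O_{s-2}(\varepsilon).
$$

Both $V^*$ and $y$ are divergence-free and tangent to $S$, and $s-2\ge3$. So the usual pressure estimate $\|(I-\mathbb P)(V^*\cdot\nabla y)\|_{s-2}\lesssim\|V^*\|_{s-2}\|y\|_{s-2}$ applies [Te]. The $H^{s-2}$ energy estimate then gives

$$
\|V-v\|_{s-2}\le C\lambda. \tag{5.2}
$$

The map $\gamma=\Phi(t)^{-1}\circ\eta\circ\Phi(0)$ is the flow of $\mathbf b$. By (5.1) and (5.2),

$$
\partial_t(\gamma-\varepsilon\,\Xi\circ\gamma)=v\circ\gamma+O(\lambda)\quad\text{in }L^\infty .
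$$

Gronwall's inequality gives $\|\gamma-\zeta\|_{L^\infty}\le C\lambda$. This proves (1.7).

**Step 2: the oscillatory terms.** Let $Y=e^{itA/\varepsilon}Z$. By (4.10) and (4.11), $|Y|_s+|\partial_tY|_{s-3/2}\le C$. Hence

$$
y_a:=\sup_t\big(|Y_a|_0+|\partial_tY_a|_0\big)\le Ca^{3/2-s}.
$$

Define

$$
\mathcal I(t)=Y(t)-Z_0-\int_0^t\big(\mathcal S(v)Y+\mathcal R(Y)\big)\,dt' .
$$

Lemma 6 gives $|\mathcal I|_{s-1}\le C$. We claim that

$$
|\mathcal I|_{-9}\le C\lambda,\qquad\text{and}\qquad|\mathcal I|_{s-10}\le C\lambda\ \text{ if }s\ge9. \tag{5.3}
$$

By (5.2) and (4.11), replacing $V$ by $v$ in (4.10) costs $O_{s-7/2}(\lambda)$. Up to an error of that size, $\mathcal I$ is the integral of the terms with nonzero phase. We integrate each of them by parts in time.

First consider the terms containing $v$. The terms $P_c\mathcal A_+(v)Y_a$ with $c\ne a$, $P_c\mathcal A_-(v)\bar Y_a$ and $P_c\mathcal F(v)$ have phases $\nu_c-\nu_a$, $\nu_c+\nu_a$ and $\nu_c$. These have modulus at least $1$. For fixed $a$, division by the phase is thus a bounded multiplier in $c$. Since $\partial_tv$ is bounded in $H^{s-1}$, (4.11) bounds the total contribution in $\mathcal X^{s-9/2}$ by

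$$
C\varepsilon\Big(1+\sum_aa^{s-3}y_a\Big)\le C\varepsilon .
$$

Next consider a term of (3.2) with phase $\vartheta\ne0$. By (3.1), it contributes at most $C\varepsilon|\vartheta|^{-1}c^2y_ay_b$ to $|P_c\mathcal I|_0$. By symmetry take $a\le b$, so that $b\ge c/2$ and $l_+\le2b$. Sum over $a$, and treat $|\vartheta|>1$ and $|\vartheta|\le1$ separately using Lemma 5(ii). The total is at most

$$
C\varepsilon c^2\Big(\sum_{b\ge c/2}b^{3/2-s}+\sum_{c/2\le b\le Cc^3}b^{6-s}\Big).
$$

This is $O(\varepsilon c^8)$ for $s\ge5$ and $O(\varepsilon c^{9-s})$ for $s\ge9$. Summing the weighted squares over $c$ proves (5.3).

Interpolation between $\mathcal X^{-9}$ and $\mathcal X^4$ also gives $|\mathcal I|_1\le C\lambda^{3/13}\le C\lambda^{1/5}$.

**Step 3: comparison with $W$.** The function $J=Y-\mathcal I-W$ satisfies $J(0)=0$ and

$$
\partial_tJ=\mathcal S(v)J+\mathcal S(v)\mathcal I+\mathcal R(Y+W,\,J+\mathcal I).
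$$

By skew-symmetry, Lemma 6 and Proposition 7,

$$
\tfrac d{dt}|J|_\sigma\le C\big(|J|_\sigma+|\mathcal I|_{\sigma+1}\big),\qquad0\le\sigma\le s-2 .
$$

Hence

$$
|Y-W|_0\le C\lambda^{1/5},\qquad\text{and}\qquad|Y-W|_{s-11}\le C\lambda\ \text{ if }s\ge11. \tag{5.4}
$$

With (4.4), (4.9) and (5.2), this proves (1.8).

**Step 4: existence up to time $T$.** Suppose first that the data are smooth. By (4.4) and (4.9),

$$
M_{9/2}\le C_0\big(\|V\|_{9/2}+|Y|_{9/2}\big)+C\varepsilon, \tag{5.5}
$$

where $C_0$ is absolute. Let $K_W$ be the bound for $|W|_s$ from Proposition 7, and set $K_1=K+C_0(K+K_W)+1$.

Consider an interval $[0,t_1]\subset[0,T]$ on which the solution exists and $M_{9/2}\le2K_1$. If $2K_1\varepsilon\le\delta$, Proposition 3 gives $M_s\le K_2$ there, with $K_2$ depending only on $s,K,T$. So Steps 1–3 apply.

Interpolate (5.2) and (5.4) with the $H^s$ bounds. This shows that $\|V-v\|_{9/2}+|Y-W|_{9/2}$ is at most a constant times a positive power of $\lambda$. For small $\lambda_0$, (5.5) then improves the assumed bound to $M_{9/2}\le K_1$.

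The constant $\delta$ in Proposition 3 does not depend on the Sobolev index. So all Sobolev norms of the solution stay bounded as long as $M_{9/2}\le2K_1$. The solution therefore extends smoothly to the endpoint of any such interval, and beyond it by the local theory. By continuity it exists on $[0,T]$ and satisfies all the stated estimates.

**Step 5: data in $H^s$.** Fix $\varepsilon$. Approximate $h_0$ in $H^{s+1}$ by smooth functions of mean zero. Approximate the divergence-free field $(\mathbf aU)(0)$ in $H^s(B)$ by smooth divergence-free fields. These determine smooth data for (1.1), for which the integrals in (1.6) are eventually at most $\varepsilon^2$. Steps 1–4 apply with $2K$ in place of $K$, after decreasing $\lambda_0$.

The approximate solutions $(\hat u,h)$ are bounded in $H^s\times H^{s+1}$. By (4.2) and (4.3), their time derivatives are bounded in $L^2\times L^2$. A subsequence therefore converges in $C([0,T];H^\sigma\times H^{\sigma+1})$ for every $\sigma<s$, and the limit solves (1.1). The estimates pass to the limit, using Proposition 7 for $W$. ∎

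## 6. Proof of Theorem 1 and optimality of the rate

*Proof of Theorem 1.* The means $\bar u_k$ of $u_{0k}$ converge to $\bar u$. By Galilean invariance, subtracting $\bar u_k$ from $u_{0k}$ subtracts $t\bar u_k$ from $\eta_k$. It does not change $\mathbb Pu_{0k}$. After this subtraction Theorem 2 applies, and $\lambda\to0$ by interpolation.

The field $\mathbf b$ is tangent to $S$ and bounded in $H^s$. So its flow $\gamma$ is bounded in $H^s$, as are $\eta_k=\Phi\circ\gamma$ and $\partial_t\eta_k=\hat u\circ\gamma$. Interpolation with (1.7) proves (a).

Since $\det D\gamma=1+O(\varepsilon)$ and $\|\nabla\tilde f\|_0=|\Lambda^{1/2}f|_0$, (1.7) and (1.8) give, uniformly in $t$,

$$
\|\partial_t\eta_k-\partial_t\zeta\|_0^2
=\big|\operatorname{Im}(e^{-itA/\varepsilon}W)\big|_0^2+o(1)
=\frac12|W|_0^2-\frac12\operatorname{Re}\sum_le^{-2i\nu_lt/\varepsilon}\!\int_SW_l^2+o(1). \tag{6.1}
$$

We have $|W|_0=|Z_0|_0\to\|w_0\|_0$. Since $\partial_tW$ is bounded in $L^2$, integration by parts shows that the time integral of the sum is $O(\varepsilon)$. This proves (b).

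The field $u_0$ is tangent to $S$ exactly when $\bar u=0$ and $w_0=0$. By (a) and (b), these conditions are necessary for $C^1$ convergence to $\zeta$. If they hold, (6.1) tends to zero uniformly in $t$, and interpolation with the $H^s$ bounds proves (c). ∎

**Proposition 8.** *Let $\Omega_0=B$, and let $u_0=v(0)$ be smooth, divergence-free and tangent to $S$. Suppose that the Euler pressure $p_E$ at time $0$ is not constant on $S$. Then for $0<T<T^*$ and large $k$,*

$$
C^{-1}k^{-1/2}\le\sup_{[0,T]}\|\hat u-v\|_0\le Ck^{-1/2}.
$$

*Proof.* Here $\lambda=\varepsilon$ and $W=0$, so (1.8) gives the upper bound.

Since $\int_Sp_E\,x=\int_B\nabla p_E=0$, there is an $l\ge2$ with $g:=P_l(p_E|_S)\ne0$. By (5.4) and interpolation, $|Z|_2\to0$ uniformly. Also $P_l\mathcal F(v(0))=i\sqrt l\,g$. So for $0\le t\le t_\varepsilon:=\pi\varepsilon/(2\nu_l)$, (4.10) reads

$$
\partial_tZ_l=-i\varepsilon^{-1}\nu_lZ_l+i\sqrt l\,g+o(1),\qquad Z_l(0)=0 .
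$$

Hence $\operatorname{Im}Z_l(t_\varepsilon)=\varepsilon\sqrt l\,\nu_l^{-1}g+o(\varepsilon)$. Finally,

$$
\|U-v\|_0\ge\|(I-\mathbb P)U\|_0\ge\|\nabla\tilde\psi\|_0\ge|\operatorname{Im}Z_l|_0,
$$

and $\|\hat u-U\|_0\le C\varepsilon|h|_3=o(\varepsilon)$. ∎

For example, the hypothesis holds for the steady planar flow with stream function $J_2(jr)\cos2\theta$, where $j>0$ is a zero of the Bessel function $J_2$. For this flow $p_E+\frac12|v|^2$ is constant on $S$ by Bernoulli's law, while $|v|$ is not.
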